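\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mr}{\text{\sc mr}}
\newcommand{\opt}{\text{\sc opt}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\drop}{drop}
\DeclareMathOperator{\st}{st}

\title{Improved Algorithms and a Factor-Two Barrier\\ for Robust TSP and Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When edge costs are known only up to intervals, a solution is called
$(\alpha,\beta)$-robust if, in every realization, it costs at most $\alpha$
times the optimum plus $\beta$ times the minimum regret. Ganesh, Maggs and
Panigrahi obtained $(4.5,3.75)$ for the traveling salesman problem and
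$(2755,64)$ for Steiner tree. We obtain $(4.25,2.75)$ and $(3.5,6)$ for
traveling salesman. For Steiner tree, we turn any $\rho$-approximation with
$\rho\le 1.4$ into a $(3\rho+\eps,\rho+3+\eps)$-robust algorithm, which
currently gives $(3.87,4.29)$. We also show that for traveling salesman,
every constant $\alpha<2$ is NP-hard to achieve, however large the constant
$\beta$ is. Thus the classical ratio $3/2$ is unattainable in the robust
setting unless P $=$ NP.
\end{abstract}

\section{Introduction}

A delivery route is often fixed before the day's travel times are known, and
a network is often designed before its links are priced. Suppose that the
planner knows only an interval $[\ell_e,u_e]$ for the cost of each edge $e$.
How close to the best solution in hindsight can one fixed solution be?

The standard measure is \emph{regret}. The regret of a solution $S$ is the
largest value of $d(S)-\opt(d)$ over all realizations $\ell\le d\le u$, and
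$\mr$ denotes the smallest regret of any solution. For problems in P, solving
the instance at the midpoints of the intervals gives regret at most $2\,\mr$
\cite{KZ06}. Ganesh, Maggs and Panigrahi \cite{GMP} extended this line of work
to NP-hard problems. They call $S$ \emph{$(\alpha,\beta)$-robust} if
\[
d(S)\le \alpha\cdot\opt(d)+\beta\cdot\mr
\qquad\text{for all } \ell\le d\le u .
\]
They gave polynomial-time algorithms that are $(4.5,3.75)$-robust for the
traveling salesman problem (TSP) and $(2755,64)$-robust for Steiner tree, and
asked whether the latter constants can be brought down to the scale of
classical approximation ratios.

In this paper we answer that question, and we improve both constants for TSP.
The most one could hope for is that $\alpha$ matches the classical
approximation ratio. We show that for TSP this is impossible.

\subsection{Problem Definition and Results}

The input is a connected undirected graph $G=(V,E)$ on $n$ vertices with
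rational bounds $0\le\ell_e\le u_e$. In Steiner tree, a solution connects a
given set of at least two terminals. In TSP, a solution is a closed walk
through all vertices. As in \cite{GMP}, the walk may repeat vertices and
edges, and it pays for each traversal.

\begin{theorem}[Robust TSP]\label{thm:tsp}
TSP has deterministic polynomial-time algorithms that are
{\rm(a)} $(17/4,\,11/4)$-robust and {\rm(b)} $(7/2,\,6)$-robust.
\end{theorem}

\begin{theorem}[Robust Steiner tree]\label{thm:stt}
Let $1\le\rho\le 7/5$ and $\eps>0$ be constants. A
$(3\rho+\eps,\,\rho+3+\eps)$-robust Steiner tree can be computed in
deterministic polynomial time with one call to a $\rho$-approximation
algorithm for Steiner tree.
\end{theorem}

\noindent{\bf Remark:} The deterministic $1.288$-approximation in the recent
preprint \cite{LZZZ} gives $(3.87,4.29)$. The published ratio $\ln4+\eps$
\cite{BGRS,TZ} gives $(4.16,4.39)$.

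\medskip
Our last result raises the lower bound on $\alpha$ for TSP. The bound in
\cite{GMP} is inherited from the classical problem and is below $1.01$.

\begin{theorem}[Hardness]\label{thm:hard}
Unless {\rm P $=$ NP}, TSP has no polynomial-time $(\alpha,\beta)$-robust
algorithm for any constants $\alpha<2$ and $\beta$.
\end{theorem}

The best $\alpha$ achievable for TSP with constant $\beta$ therefore lies in
$[2,\,3.5]$. We do not determine it exactly.

\subsection{Our Techniques}

An edge can have a very wide interval and still cause little regret, because
every good solution uses it. An approximation algorithm should not be charged
for the width of such an edge. As in the rounding scheme of \cite{GMP}, we
discount the widths and then solve an ordinary instance. What is new is how
the discounts are chosen.

\smallskip\noindent\textbf{A stronger relaxation for TSP.}
The relaxation in \cite{GMP} compares a fractional tour with one doubled
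spanning tree. We show that regret against doubled trees is submodular, and
use its Lov\'asz extension instead. This lets the adversary answer each level
set of the fractional tour with a different tree. We round by Christofides'
method \cite{Chr}, analyzed as in \cite{Wol}.

\smallskip\noindent\textbf{A family of Steiner trees.}
For Steiner tree we avoid the regret LP altogether. We run local search on
many trees at once, penalizing the edges that most of them share. The edges
that remain shared despite the penalty receive the discount.

\smallskip\noindent\textbf{Forbidding doubled edges.}
When $\alpha<2$, a long path of slightly uncertain edges acts as a link that
a robust tour must use and cannot double. The usual parity correction is then
unavailable, and we can encode a path problem that is hard to approximate
within any constant.

\subsection{Related Work}

Min-max regret optimization is surveyed in \cite{ABV}, and recent
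inapproximability results for problems in P appear in \cite{Inapx}. The work
closest to ours is \cite{GMP}. Besides the model, we borrow from it the
doubled-tree adversary and the use of local search to obtain a ``difference
approximation,'' which is proved there with factor $4+\eps$. Klasing, M\"omke
and Naquin \cite{KMN} abstracted the Steiner tree analysis of \cite{GMP} and
applied it to weighted $k$-set cover. Other ingredients are credited where
they are used.

\subsection{Roadmap}

Section~\ref{sec:general} gives a criterion for robustness.
Section~\ref{sec:tsp} proves Theorem~\ref{thm:tsp}. Section~\ref{sec:ls}
analyzes local search for Steiner tree, and Section~\ref{sec:stt} uses it to
prove Theorem~\ref{thm:stt}. Section~\ref{sec:hard} proves
Theorem~\ref{thm:hard}, and Section~\ref{sec:concl} lists open problems.

\section{A General Criterion for Robustness}\label{sec:general}

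For the algorithms, we scale $\ell$ and $u$ to be integral. Let $w=u-\ell$.
We identify a solution with its vector of edge multiplicities. A tour is then
a nonnegative integer vector with even degrees and connected spanning support.
We may assume that its entries are at most $2$, since two copies of an edge
used three or more times can be deleted. Similarly, a \emph{Steiner tree}
always means a tree that contains all terminals and whose leaves are
terminals. For vectors $c,x$ and a solution $T$, write
\[
c(x)=\sum_e c_ex_e,\qquad c(x\setminus T)=\sum_{e:\,T_e=0}c_ex_e .
\]
Let $y^+=\max\{y,0\}$. Throughout, $M$ is a minimum regret solution,
$r=\mr$, and $L=\ell(M)$. The algorithms know none of these. Regret is
maximized at a corner of the box $[\ell,u]$, so $r$ is an integer.

\begin{lemma}\label{lem:basic}
The following hold for both problems.
\begin{enumerate}
\item[(a)] Every solution $T$ satisfies
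$w(M\setminus T)\le\sum_e w_e(M_e-T_e)^+\le \ell(T)+r-L$.
In particular, $L\le\ell(T)+r$.
\item[(b)] Let $\alpha\ge2$. A solution $S$ with entries at most $2$ is
$(\alpha,\beta)$-robust if
\[
\ell(S)+w(S\setminus T)\le\alpha\,\ell(T)+\beta r
\qquad\text{for every solution }T.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $d_e=u_e$ if $M_e>T_e$ and $d_e=\ell_e$ otherwise, and expand
$d(M)-d(T)\le r$. For (b), note that $S_e-\alpha T_e\le0$ whenever $T_e\ge1$.
So every realization $d$ satisfies
$d(S)-\alpha d(T)\le\ell(S)-\alpha\ell(T)+w(S\setminus T)$. Now take $T$
optimal for $d$.
\end{proof}

Let $\comp(A)$ be the number of components of the spanning subgraph with edge
set $A$. By Kruskal's algorithm, the minimum spanning tree cost under
$c\ge0$ is
\begin{equation}\label{eq:kruskal}
\mst(c)=\int_0^\infty\bigl(\comp(\{e:c_e\le t\})-1\bigr)\,dt .
\end{equation}

\section{Algorithms for the Robust Traveling Salesman Problem}\label{sec:tsp}

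A \emph{join} for a spanning tree $F$ is an edge set $J$ with the same
odd-degree vertices as $F$. Then $F+J$ is a tour with entries at most $2$. We
use the following result of Edmonds and Johnson \cite{EJ}. For $c\ge0$, a
cheapest join can be found in polynomial time, and it costs at most $c(j)$
for every vector $j\ge0$ that has total value at least $1$ on every cut.

\subsection{A Combinatorial Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}(b)]
Let $F$ be a minimum spanning tree for the costs $\frac52\ell+w$. Let $J$ be
a cheapest join for $F$ when $e$ costs $2\ell_e$ if $e\in F$ and
$2\ell_e+w_e$ otherwise. Output $S=F+J$.

Let $W=w(M\setminus F)$, and let $Y$ be the sum of $w_e$ over the edges
$e\in J\setminus F$ with $M_e\ge1$. We have
\begin{align}
W-Y&\le \ell(S)+r-L, \label{eq:c1}\\
2\ell(J)+w(J\setminus F)&\le L+W/2, \label{eq:c2}\\
w(F\setminus M)&\le W+\tfrac52\,(L-\ell(F)), \label{eq:c3}\\
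W&\le 2\ell(F)+r-L. \label{eq:c4}
\end{align}
Inequalities \eqref{eq:c1} and \eqref{eq:c4} follow from
Lemma~\ref{lem:basic}(a) for the tours $S$ and $2F$. Inequality \eqref{eq:c2}
compares $J$ with $M/2$. For \eqref{eq:c3}, observe that $F$ costs no more
than the support of $M$, and cancel the $w$-weight of the common edges.
Applying the four inequalities in order,
\begin{align*}
\ell(S)+w(S\setminus M)
&\le \ell(S)+2w(F\setminus M)+w(J\setminus F)-Y\\
&\le 2\ell(S)+2w(F\setminus M)+w(J\setminus F)-W+r-L\\
&\le 2\ell(F)+2w(F\setminus M)-W/2+r\\
&\le 5L-3\ell(F)+\tfrac32W+r\ \le\ \tfrac72L+\tfrac52r .
\end{align*}
For any tour $T$ we have $w(S\setminus T)\le w(S\setminus M)+2w(M\setminus T)$.
Hence
\[
\ell(S)+w(S\setminus T)\le\tfrac72\bigl(L+w(M\setminus T)\bigr)+\tfrac52r
\le\tfrac72\ell(T)+6r ,
\]
and Lemma~\ref{lem:basic}(b) applies.
\end{proof}

\subsection{LP Relaxation}

For $v\in\{0,1,2\}^E$, define
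\[
g(v)=\max_{F\text{ spanning tree}}\bigl[w(v\setminus F)-2\ell(F)\bigr].
\]
For $A\subseteq E\times\{1,2\}$, let $v^A_e$ be the largest $i$ with
$(e,i)\in A$, or $0$ if there is none.

\begin{lemma}\label{lem:submod}
The set function $A\mapsto g(v^A)$ is submodular and can be evaluated in
polynomial time.
\end{lemma}
\begin{proof}
We have $g(v)=w(v)-\mst(c)$ with $c_e=2\ell_e+w_ev_e$, which gives the second
claim. For $t\ge0$, let
\[
E_t=\{e:2\ell_e\le t\},\qquad Y_t(A)=\{e\in E_t: t<2\ell_e+w_ev^A_e\}.
\]
Then $w(v^A)=\int_0^\infty|Y_t(A)|\,dt$. Together with \eqref{eq:kruskal},
this gives
\[
g(v^A)=\int_0^\infty\sigma_t(Y_t(A))\,dt,\qquad\text{where }
\sigma_t(Y)=|Y|+1-\comp(E_t\setminus Y).
\]
Adding $e\in E_t\setminus Y$ to $Y$ raises $\sigma_t$ by $1$ if $e$ lies on a
cycle of $E_t\setminus Y$, and by $0$ otherwise. So $\sigma_t$ is
nondecreasing and submodular. Moreover, $Y_t(A\cup B)=Y_t(A)\cup Y_t(B)$ and
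$Y_t(A\cap B)\subseteq Y_t(A)\cap Y_t(B)$. Hence the integrand is submodular
in $A$ for each $t$.
\end{proof}

We use variables $a_e$ and $b_e$ for ``$e$ is used at least once'' and ``$e$
is used twice.'' For $0\le b\le a\le1$, let
\[
v^\theta_e=\one[a_e>\theta]+\one[b_e>\theta],\qquad
\hat g(a,b)=\int_0^1g(v^\theta)\,d\theta .
\]
Our relaxation is
\begin{equation}\label{eq:lp}
\begin{array}{ll}
\text{minimize} & \ell(a+b)+\hat g(a,b)\\[2pt]
\text{subject to} & a+b\text{ has total value at least $2$ on every cut},\\
& f\le a,\quad f\text{ is in the spanning tree polytope},\\
& 0\le b\le a\le1 .
\end{array}
\end{equation}

\begin{lemma}\label{lem:lp}
Program \eqref{eq:lp} can be solved in polynomial time, and its value is at
most $r$.
\end{lemma}
\begin{proof}
The function $\hat g$ is the Lov\'asz extension of the function in
Lemma~\ref{lem:submod}. It is therefore the maximum of finitely many affine
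functions, whose coefficients are marginal values of $g$, and a maximizer at
a given point is found by sorting the coordinates \cite{Lov}. The cut
constraints and the spanning tree polytope can also be separated in
polynomial time. So \eqref{eq:lp} is a linear program that the ellipsoid
method solves exactly \cite{GLS}.

For the bound, take $a=\one[M\ge1]$, $b=\one[M=2]$, and a spanning tree
$f\le a$. The objective equals $L+g(M)$. This is at most $r$ by
Lemma~\ref{lem:basic}(a) applied to doubled spanning trees.
\end{proof}

\subsection{Rounding the Fractional Solution}

For $a\in[0,1]$, let
\[
\psi(a)=\tfrac{11}{4}\min\bigl\{a,\tfrac2{11}\bigr\},\qquad
\zeta(a)=\tfrac{11}{4}\min\bigl\{(a-\tfrac2{11})^+,\tfrac8{11}\bigr\}.
\]
For $p,j\in[0,1]$ and $z\ge0$, let
\[
h(p,j,z)=(p+j-2pj)(1-z)^++pj\,(2-z)^+ .
\]
This is the expectation of $(X+Y-z)^+$ for independent Bernoulli variables
$X,Y$ with means $p,j$. So $h$ is affine and nondecreasing in each of $p$ and
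$j$, and nonincreasing in $z$.

\begin{lemma}\label{lem:scalar}
If $0\le b\le a\le1$, then
$h\bigl(a,\frac{a+b}2,\zeta(a)+\zeta(b)\bigr)\le(\psi(a)+\psi(b))(1-a)$.
\end{lemma}
\begin{proof}
First let $b=0$. For $a\le\frac2{11}$ the claim reads
$\frac32a\le\frac{11}4a(1-a)$, which holds. For $a\ge\frac{10}{11}$ the left
side is zero. In between, $\psi(a)=\frac12$ and $\zeta(a)=\frac{11a-2}4$. The
right side minus the left side, multiplied by $8$, then equals
\begin{align*}
4-22a+35a^2-11a^3&=\tfrac12(2-5a)^2(2-a)+\tfrac32a^3
&&\text{if }a\le\tfrac6{11},\\
4-4a-10a^2+11a^3&=\tfrac1{256}\bigl[(23-28a)^2+(55+176a)(4a-3)^2\bigr]
&&\text{if }a\ge\tfrac6{11}.
\end{align*}
Both expressions are nonnegative.

Next let $0<b\le\frac4{11}$. The slope of $h(a,\cdot,\zeta(a))$ is at most
$2-\zeta(a)\le\frac{11}4(1-a)$. Compared with the case $b=0$, the left side
therefore grows by at most $\frac{11}8b(1-a)\le\psi(b)(1-a)$.

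Finally let $b>\frac4{11}$. Then $\zeta(b)\ge\frac12$ and the right side is
$1-a$. If $a\ge\frac8{11}$, then $\zeta(a)+\zeta(b)\ge2$ and the left side is
zero. Otherwise $\zeta(a)+\zeta(b)\ge\frac{11}4a\ge1$, so the left side is at
most $a^2(2-\frac{11}4a)\le\frac4{11}a<\frac3{11}<1-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}(a)]
Let $(a,b,f)$ be optimal for \eqref{eq:lp}. Put $x=a+b$,
$y_e=\psi(a_e)+\psi(b_e)$ and $z_e=\zeta(a_e)+\zeta(b_e)$. For
$p,j\in[0,1]^E$, define
\[
\Lambda(p,j)=\ell(p)+\ell(j)+\sum_ew_e\,h(p_e,j_e,z_e).
\]
The algorithm finds a spanning tree $F$ minimizing $\Lambda(F,x/2)$. It then
finds a join $J$ for $F$ minimizing $\Lambda(F,J)$, and outputs $S=F+J$. Both
objectives are affine with nonnegative coefficients, so both steps take
polynomial time. The vector $x/2$ has value at least $1$ on every cut. Using
Lemma~\ref{lem:scalar} in the last step,
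\[
\Lambda(F,J)\le\Lambda(F,x/2)\le\Lambda(f,x/2)\le\Lambda(a,x/2)
\le\tfrac32\ell(x)+\sum_ew_ey_e(1-a_e).
\]
Fix a tour $T$. Since $S_e\le(S_e-z_e)^++z_e=h(F_e,J_e,z_e)+z_e$, we get
\begin{equation}\label{eq:round}
\ell(S)+w(S\setminus T)\le\tfrac32\ell(x)+\sum_ew_ey_e(1-a_e)+w(z\setminus T).
\end{equation}

We bound the right side using the objective of \eqref{eq:lp}. In the
definition of $g$, we may average over spanning trees with mean $f$, or use a
spanning tree contained in $T$. For every $\theta$, this gives
\[
g(v^\theta)\ge\sum_ew_ev^\theta_e(1-a_e)-2\ell(x),\qquad
g(v^\theta)\ge w(v^\theta\setminus T)-2\ell(T).
\]
In particular, $g(v^\theta)\ge-\ell(x)-\ell(T)$. Use these three bounds on
$[0,\frac2{11}]$, $[\frac2{11},\frac{10}{11}]$ and $[\frac{10}{11},1]$,
respectively. Since $y=\frac{11}4\int_0^{2/11}v^\theta d\theta$ and
$z=\frac{11}4\int_{2/11}^{10/11}v^\theta d\theta$, we obtain
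\[
\tfrac{11}4\,\hat g(a,b)\ge\sum_ew_ey_e(1-a_e)+w(z\setminus T)
-\tfrac54\ell(x)-\tfrac{17}4\ell(T).
\]
By Lemma~\ref{lem:lp}, $\hat g(a,b)\le r-\ell(x)$. So the right side of
\eqref{eq:round} is at most $\frac{17}4\ell(T)+\frac{11}4r$, and
Lemma~\ref{lem:basic}(b) completes the proof.
\end{proof}

\section{Local Search for Steiner Tree}\label{sec:ls}

Fix costs $c\ge0$, and let $\st(K)$ be the minimum cost of a tree in $G$
containing the vertex set $K$. A \emph{$k$-move} on a Steiner tree $F$
deletes the edges of at most $k$ paths of $F$, and adds a cheapest tree
containing some set of at most $k$ vertices. The move is allowed if the
terminals remain connected. The result is then pruned to a Steiner tree $F'$,
and the \emph{gain} of the move is $c(F)-c(F')$. For constant $k$, all moves
can be listed in polynomial time \cite{DW}.

We use the theorem of Borchers and Du \cite{BD} in the following form. For
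each $\eps>0$ there is $k=k(\eps)$ such that every tree $Z$ with nonnegative
costs has a family of sets of at most $k$ leaves with two properties. The
sets form a connected hypergraph on the leaves, and the subtrees they span
have total cost at most $(1+\eps)c(Z)$.

The next lemma halves the difference approximation factor of \cite{GMP}. Its
proof combines the loss bound of Karpinski and Zelikovsky \cite{KarZel} with
the argument behind the bridge lemma of \cite{BGRS}.

\begin{lemma}\label{lem:ls}
Let $k=k(\eps)$ and $\Delta\ge0$. If no $k$-move on $F$ gains more than
$\Delta$, then every Steiner tree $X$ satisfies
\[
c(F\setminus X)\le2(1+\eps)\,c(X\setminus F)+2n\Delta .
\]
\end{lemma}
\begin{proof}
Let $W=V(F)\cap V(X)$. This set contains the terminals, and so the leaves of
both trees.

Root $F$ at a terminal. Cut it into paths, called segments, at the vertices
of $W$ and at the vertices of degree at least $3$. A segment either is a
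single edge of $F\cap X$ or has no edge in $X$. Each segment endpoint outside
$W$ has at least two segments directly below it, none of them in $X$. Mark
the cheapest of these. The marked segments cost at most
$\frac12c(F\setminus X)$ in total, and each of their components contains
exactly one vertex of $W$.

Contract the marked segments and replace each other segment by an edge. This
gives a spanning tree $\tilde F$ on $W$. Let $\tilde c$ be zero on the edges
of $F\cap X$, and the cost of the corresponding segment on the other edges.
Then $\tilde c(\tilde F)\ge\frac12c(F\setminus X)$.

Next cut $X$ at the vertices of $W$, into subtrees whose leaves are in $W$.
Each edge of $F\cap X$ is one such subtree. Apply the Borchers--Du theorem to
the others. We get a family $\mathcal K$ of subsets of $W$, each of size at
most $k$, with
\[
\sum_{K\in\mathcal K}\st(K)\le(1+\eps)\,c(X\setminus F).
\]
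Together with the edges of $F\cap X$, this family forms a connected
hypergraph on $W$. After discarding redundant sets, $|\mathcal K|\le n$.

For $K\in\mathcal K$, a minimum spanning tree of $\tilde F/K$ omits $|K|-1$
edges of $\tilde F$. Let $\drop(K)$ be their total weight. Deleting the
corresponding segments and adding a tree containing $K$ keeps $W$ connected.
Hence $\drop(K)\le\st(K)+\Delta$.

For $t\ge0$, let $\Pi_t$ be the partition of $W$ into the components formed
by the edges of $\tilde F$ of weight at most $t$. Let $\pi_t(K)$ be the
number of parts that $K$ meets. By \eqref{eq:kruskal},
$\drop(K)=\int_0^\infty(\pi_t(K)-1)\,dt$. Every edge of $F\cap X$ lies inside
a part, so $\mathcal K$ alone connects the parts. Thus
$\sum_K(\pi_t(K)-1)\ge|\Pi_t|-1$. Integrating,
\[
\tfrac12c(F\setminus X)\le\tilde c(\tilde F)\le\sum_{K\in\mathcal K}\drop(K)
\le(1+\eps)\,c(X\setminus F)+n\Delta .\qedhere
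\]
\end{proof}

\section{Algorithm for the Robust Steiner Tree Problem}\label{sec:stt}

We may assume that $\rho$ and $\eps$ are rational and that $\eps$ is
sufficiently small. The notation $O(\cdot)$ hides absolute constants. Put
\[
\kappa=\rho-1\in[0,\tfrac25],\qquad \gamma=2(1+\eps)^2,\qquad
\lambda=\gamma+\eps,\qquad q_0=\frac{\lambda}{\lambda+\kappa}\ge\frac56 .
\]

\subsection{Discounted Midpoint Costs}

Given discounts $z\in[0,1]^E$, let $w'_e=(1-z_e)w_e$. The algorithm outputs a
$\rho$-approximate Steiner tree $S$ for the costs $2\ell+w'$. For $z=0$ and
$\rho=1$, this is the midpoint algorithm of \cite{KZ06}.

\begin{lemma}\label{lem:mid}
Every Steiner tree $T$ satisfies
\[
\ell(S)+w(S\setminus T)\le\ell(T)+2r+2\kappa L+R(T),
\quad\text{where } R(T)=\kappa\,w'(M)+\sum_{e\notin M\cup T}w_ez_e .
\]
\end{lemma}
\begin{proof}
Subtract $w'(S\cap M)$ from both sides of $2\ell(S)+w'(S)\le\rho(2L+w'(M))$:
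\[
2\ell(S)+w'(S\setminus M)\le2\rho L+\kappa\,w'(M)+w'(M\setminus S).
\]
By Lemma~\ref{lem:basic}(a), the last term is at most $\ell(S)+r-L$. Thus
\[
\ell(S)+w'(S\setminus M)\le(1+2\kappa)L+\kappa\,w'(M)+r .
\]
To finish, use
$w(S\setminus T)\le w'(S\setminus M)+\sum_{e\notin M\cup T}w_ez_e+w(M\setminus T)$
and $w(M\setminus T)\le\ell(T)+r-L$.
\end{proof}

\subsection{Choosing the Discounts}

Let $N$ be the least positive integer with $(1+\eps)^{-\eps N}w(E)\le\eps$.
It is polynomial in the input size. Define
\[
\phi(i)=\min\bigl\{1,(1+\eps)^{\,i-\lceil q_0N\rceil}\bigr\}.
\]
With a family of Steiner trees $F_1,\dots,F_N$, we associate the frequencies
$q=\frac1N\sum_iF_i$ and the discounts $z_e=\phi(Nq_e)$. The definitions give
\begin{equation}\label{eq:threshold}
z_e<1\ \Longrightarrow\ q_e<q_0,\qquad\qquad
\sum_{e:\,q_e<q_0-\eps}w_ez_e\le\eps .
\end{equation}
Averaging Lemma~\ref{lem:basic}(a) over the family gives
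\begin{equation}\label{eq:avg}
\sum_{e\in M}w_e(1-q_e)\le\ell(q)+r-L .
\end{equation}
The algorithm takes its discounts from the following lemma, which is proved
in Section~\ref{sec:family}.

\begin{lemma}\label{lem:family}
In polynomial time, one can find a family such that every Steiner tree $X$
satisfies
\begin{equation}\label{eq:family}
\lambda\ell(q)+\sum_{e\notin X}w_ez_eq_e\le
\gamma\lambda\,\ell(X)+\gamma\sum_{e\in X}w_ez_e(1-q_e)+\eps(L+r+1).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stt}]
Fix a Steiner tree $T$. Let
\[
B=\ell(T)+r+1,\qquad s=\frac{2-\kappa}{4+2\kappa}\in[\tfrac13,\tfrac12],
\qquad \xi=sM+(1-s)T .
\]
Recall that $L\le B$. Take $s$ times \eqref{eq:family} for $X=M$ plus $1-s$
times \eqref{eq:family} for $X=T$, and replace $\gamma$ by the larger number
$\lambda$. Add $\lambda$ times \eqref{eq:avg}, which cancels $\ell(q)$, and
divide by $q_0$. With
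\[
\chi_e=\frac1{q_0}\Bigl[z_e\bigl(q_e(1-\xi_e)-\lambda\xi_e(1-q_e)\bigr)
+\lambda M_e(1-q_e)\Bigr],
\]
the result is
\begin{align}
\sum_ew_e\chi_e&\le(\lambda+\kappa)\bigl[\lambda sL+\lambda(1-s)\ell(T)+r-L\bigr]
+O(\eps)B\notag\\
&\le(2+3\kappa)\ell(T)+(2+\kappa)r-2\kappa L+O(\eps)B.\label{eq:chi}
\end{align}
We compare the left side with $R(T)$, edge by edge.
\begin{itemize}
\item If $e\in M$, then
$\chi_e\ge\frac{\lambda}{q_0}(1-z_e)(1-q_e)\ge\kappa(1-z_e)$. Here we used
\eqref{eq:threshold} and $\lambda(1-q_0)/q_0=\kappa$.
\item If $e\notin M$ and $q_e<q_0-\eps$, then $|\chi_e|=O(z_e)$. By
\eqref{eq:threshold}, these edges together contribute $O(\eps)$ in absolute
value to both $\sum_ew_e\chi_e$ and $R(T)$.
\item If $e\notin M\cup T$ and $q_e\ge q_0-\eps$, then
$\chi_e=z_eq_e/q_0\ge(1-2\eps)z_e$.
\item If $e\in T\setminus M$ and $q_e\ge q_0-\eps$, then $\chi_e\ge0$, because
\[
sq_e-\lambda(1-s)(1-q_e)\ge
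\tfrac13\cdot\tfrac56-2\cdot\tfrac23\cdot\tfrac16-O(\eps)>0 .
\]
\end{itemize}
Therefore $(1-2\eps)R(T)\le\sum_ew_e\chi_e+O(\eps)$. Combining this with
\eqref{eq:chi} and Lemma~\ref{lem:mid},
\[
\ell(S)+w(S\setminus T)\le3\rho\,\ell(T)+(\rho+3)r+O(\eps)B .
\]
If $\ell(T)+r\ge1$, then $B\le2(\ell(T)+r)$. Otherwise $\ell(T)=r=0$, and the
left side is a nonnegative integer smaller than $1$, so it is zero. The
theorem follows from Lemma~\ref{lem:basic}(b) after rescaling $\eps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:family}}\label{sec:family}

We view the trees as players in a congestion game and use Rosenthal's
potential \cite{Ros},
\[
\Phi=\lambda\sum_{i=1}^N\ell(F_i)+\sum_ew_e\sum_{j=1}^{Nq_e}\phi(j).
\]
Define the costs seen by tree $i$ as
\[
c^i_e=\lambda\ell_e+w_e\,\phi\bigl(1+|\{j\ne i:e\in F_j\}|\bigr).
\]
Replacing $F_i$ by $F'$ lowers $\Phi$ by exactly $c^i(F_i)-c^i(F')$. Let
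$\Delta\ge0$ be the largest gain of a $k(\eps)$-move on any $F_i$ under the
costs $c^i$, counting the empty move. Starting from an arbitrary family, we
repeatedly make a move of gain $\Delta$.

On $F_i$ we have $c^i_e=\lambda\ell_e+w_ez_e$. Elsewhere,
$c^i_e\le(1+\eps)(\lambda\ell_e+w_ez_e)$. Apply Lemma~\ref{lem:ls} to $F_i$,
add $\lambda\ell(F_i\cap X)$ to both sides, and average over $i$. At every
step and for every $X$, this gives
\begin{equation}\label{eq:delta}
\lambda\ell(q)+\sum_{e\notin X}w_ez_eq_e\le
\gamma\lambda\,\ell(X)+\gamma\sum_{e\in X}w_ez_e(1-q_e)+2n\Delta .
\end{equation}
So it suffices to reach a family with $2n\Delta\le\eps(L+r+1)$.

Let $\Phi_0=w(M)\sum_{j=1}^N\phi(j)-Nr$. Since $\phi\le1$, inequality
\eqref{eq:avg} shows that every family satisfies
\[
\Phi-\Phi_0\ge N\Bigl[\lambda\ell(q)-\sum_{e\in M}w_e(1-q_e)+r\Bigr]\ge0 .
\]
For an upper bound, combine \eqref{eq:delta} for $X=M$ with \eqref{eq:avg}.
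Since $\lambda-\gamma=\eps$,
\[
\eps\,\ell(q)+\sum_{e\notin M}w_ez_eq_e\le\gamma\lambda L+\gamma r+2n\Delta .
\]
As $\phi$ is nondecreasing, it follows that
\[
\Phi-\Phi_0\le N\Bigl[\lambda\ell(q)+\sum_{e\notin M}w_ez_eq_e+r\Bigr]
\le O(N/\eps)\,(L+r+n\Delta).
\]

Suppose that $2n\Delta>\eps(L+r+1)$. Then
\[
\frac{\eps}{2n}<\Delta\le\Phi-\Phi_0\le P\Delta
\qquad\text{for some fixed }P=O(nN/\eps^2),
\]
so the next move multiplies $\Phi-\Phi_0$ by at most $1-1/P$. Initially
$\Phi-\Phi_0=O(Nu(E))$, because $r\le u(E)$. Hence a family with
$2n\Delta\le\eps(L+r+1)$ appears within $O(P\log(2+nNu(E)/\eps))$ steps. The
algorithm runs for this many steps and returns the family with the smallest
$\Delta$. \qed

\section{Hardness of the Robust Traveling Salesman Problem}\label{sec:hard}

We reduce from Label Cover. An instance is a bipartite graph
$(V_1,V_2,E_0)$ without isolated vertices, with a map
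$\pi_e:\Sigma_1\to\Sigma_2$ on each edge. A labeling assigns each vertex of
$V_i$ a label in $\Sigma_i$. It satisfies $e$ if $\pi_e$ maps the label of
the first endpoint to the label of the second. For every $\eta>0$, there are
constant-size alphabets for which it is NP-hard to distinguish instances
where some labeling satisfies all edges from instances where no labeling
satisfies more than an $\eta$ fraction \cite{ALMSS,Raz}.

We first pass to a path problem. The construction combines the set cover
gadget of Lund and Yannakakis \cite{LY} with recursive substitution, a
standard way to amplify gaps (see, e.g., \cite{KMR,HK}).

\begin{lemma}\label{lem:path}
Fix $\delta>0$. Consider multigraphs $H$ with distinct vertices $s,t$ and
edges colored from a palette of $N$ colors, in which every simple $s$--$t$
path has exactly $N$ edges. It is NP-hard to distinguish these cases:
\begin{itemize}
\item[] {\sc yes}: some simple $s$--$t$ path uses all $N$ colors;
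\item[] {\sc no}: every simple $s$--$t$ path uses at most $\delta N$ colors.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K=\lceil2/\delta\rceil$ and $\eta=1/(2K^2)$. Given a Label Cover
instance, let $U=E_0\times\{0,1\}^{\Sigma_2}$. For a vertex $x$ and a label
$\sigma$, define
\[
A_{x,\sigma}=
\begin{cases}
\{(e,y)\in U: x\in e,\ y_{\pi_e(\sigma)}=1\}&\text{if }x\in V_1,\\
\{(e,y)\in U: x\in e,\ y_\sigma=0\}&\text{if }x\in V_2.
\end{cases}
\]
Take a path with one edge of each color in $A_{x,\sigma}$. Join the paths of
each vertex $x$ in parallel, and join the resulting blocks in series. Call
this graph $B$, and call a simple path between its two ends a \emph{route}.
Routes correspond to labelings, and each has $|U|$ edges. A labeling that
satisfies all edges gives a route that uses every color.

Suppose instead that no labeling satisfies more than an $\eta$ fraction, and
take any $K$ routes, repetitions allowed. Call $e\in E_0$ consistent if it is
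satisfied by labeling $V_1$ according to one of these routes and $V_2$
according to one of them. There are $K^2$ such pairs, so at most a
$K^2\eta=\frac12$ fraction of the edges are consistent. For an inconsistent
edge $e$, the projected labels of its first endpoint and the labels of its
second endpoint form disjoint sets of size at most $K$. If $y$ is $0$ on the
first set and $1$ on the second, then all the routes miss $(e,y)$. So any $K$
routes together miss at least a fraction $\nu=4^{-K}/2$ of $U$.

Let $H_0$ be a single edge $st$, colored by the empty tuple. To obtain
$H_{i+1}$ from $H_i$, replace each edge of color $c\in U^i$ by a copy of $B$
in which color $c'$ is renamed $(c,c')$. A simple $s$--$t$ path in $H_{i+1}$
is exactly a simple $s$--$t$ path in $H_i$ with each edge replaced by a
route. So such paths in $H_i$ have $|U|^i$ edges, and in the satisfiable case
one of them uses all $|U|^i$ colors.

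In the other case, take a simple $s$--$t$ path $P_D$ in $H_D$, and let $P_i$
be its underlying path in $H_i$. Let $p_i$ be the fraction of $U^i$ that
appears on $P_i$. At most a $1/K$ fraction of the colors appear more than $K$
times on $P_i$. If a color appears between $1$ and $K$ times, then $P_{i+1}$
misses at least a $\nu$ fraction of its extensions. If it does not appear,
then $P_{i+1}$ misses all of them. Therefore
\[
p_{i+1}\le p_i-\nu\,(p_i-1/K),\qquad\text{and so}\qquad
p_D\le1/K+(1-\nu)^D .
\]
This is at most $\delta$ for a sufficiently large constant $D$. Take $H=H_D$,
which has polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that $\alpha$ and $\beta$ are rational and at least $1$. Take
$H$ from Lemma~\ref{lem:path} with $\delta=(2-\alpha)/2$. We may also assume
that every color occurs in $H$, since otherwise the answer is {\sc no}. Build
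a robust TSP instance as follows.
\begin{enumerate}
\item Subdivide each edge of $H$ by a midpoint. The two halves are called
\emph{links} and have the fixed cost $1$.
\item Form $N+1$ classes of vertices: the original vertices of $H$, and, for
each color, the midpoints of the edges of that color. Add a cycle of new
edges through each class (a loop if the class is a singleton). Add one more
new edge between $s$ and $t$. Let $m$ be the number of new edges.
\item Let $\mu=\delta/(\beta m)$ and $Q=\lceil4N/(\delta\mu)\rceil$. Replace
each new edge by a path of $Q$ edges, called a \emph{chain}. Every chain edge
has the interval $[0,\mu]$.
\end{enumerate}
The instance has polynomial size. Every tour has the following two
properties.
\begin{enumerate}
\item[(i)] It makes at least two link traversals at each color class. Indeed,
only links leave the set formed by the class and its chains. Each link meets
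exactly one color class, so the tour has $\ell$-cost at least $2N$.
\item[(ii)] Along a chain, all multiplicities have the same parity, and at
most one is zero. This is because the inner vertices have degree two and must
all be visited.
\end{enumerate}

Suppose that $H$ is a {\sc yes} instance. Let $T^*$ use every chain edge
once, together with the links of a path that has all $N$ colors. Then $T^*$
is a tour and $\ell(T^*)=2N$. By (i) and (ii), any other tour saves nothing
on links and at most $\mu$ on each chain. Thus
$\beta\cdot\mr\le\beta m\mu=\delta$.

Let $S$ be an $(\alpha,\beta)$-robust tour. We claim that its multiplicities
on all chains are odd. Otherwise, by (ii), it uses at least $Q-1$ edges of
some chain at least twice. Give the edges of this chain cost $\mu$ and all
other chain edges cost $0$. Comparing with $T^*$ gives
\[
2(Q-1)\mu\le\alpha(Q\mu+2N)+\delta .
\]
So $2\delta Q\mu\le4N+\delta+2\mu<8N$, contrary to the choice of $Q$.

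It follows that the chains contribute odd degree exactly at $s$ and $t$. The
links of odd multiplicity in $S$ therefore contain a simple $s$--$t$ path.
Take any such path. It has $2N$ links and meets $pN$ color classes, for some
$p$. Apply (i) to the classes it misses, and use robustness in the
realization $\ell$:
\[
2N+2(1-p)N\le\ell(S)\le2\alpha N+\delta .
\]
Hence $p\ge2\delta-\delta/(2N)>\delta$.

In a {\sc yes} instance, a robust tour thus yields, in polynomial time, a
simple $s$--$t$ path of $H$ with more than $\delta N$ colors. In a {\sc no}
instance there is no such path. So a polynomial-time $(\alpha,\beta)$-robust
algorithm would distinguish the two cases.
\end{proof}

\section{Conclusion}\label{sec:concl}

Both TSP and Steiner tree admit robust algorithms with small constants. For
TSP, robustness also has a provable price, since $\alpha$ cannot be below $2$
unless P $=$ NP. We do not know whether a $(2,O(1))$-robust algorithm for TSP
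exists. Our reduction depends on edge multiplicities, so it leaves open
whether $\alpha$ can match the classical ratio for Steiner tree. For both
problems, it also remains open whether $\beta=2$, the guarantee of the
midpoint algorithm for problems in P, is achievable with constant $\alpha$.

\end{document}
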